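# Constant-domain S4.2 is not finitely axiomatizable: a dichotomy for quantified Geach logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantified S4.2 with the Barcan formula has been known since about 1990 to be incomplete for its Kripke frames. We prove that it cannot be completed by finitely many axiom schemes, even schemes for tuples of variables. Nor can it be completed by infinitely many schemes with a bounded number of bound variables. The same holds for the intermediate predicate logic of directed frames with constant domains. We also classify all Geach axioms: each is either complete as it stands or cannot be completed in either of these ways. It follows that the known nested sequent calculi for quantified modal logics cannot be extended to convergence or density, with constant or decreasing domains, by any collection of locally sound modal and structural rules.

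## 1. Introduction

### Previous results

Lyon and Orlandelli [13] gave cut-free nested sequent calculi for the quantified logics of the modal cube. Their calculi are *internal*: every sequent can be read as a formula. They proposed extending the approach to a much wider class of logics, and later covered seriality and all Horn path conditions [14]. Labelled calculi cover all geometric frame conditions [15], including convergence and density. But, as noted in [14], labelled sequents typically have no known formula reading, and many of the logics they capture have no known axiomatization.

The following is known about axiomatizations. Here BF is the Barcan formula.

* For canonical propositional logics with universal frame conditions, adding quantifiers and BF gives a system complete for constant domains (Tanaka and Ono [18]).
* QS4.2 is complete for expanding domains (Corsi and Ghilardi [3]). However, QS4.2+BF is incomplete, and so is its intuitionistic counterpart (Shehtman and Skvortsov [17]; see also [4, 8]). Gasquet [7] proved incompleteness for QKD+BF with the density axiom.
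* Incompleteness can sometimes be repaired by finitely many axioms. Cresswell did this for S4M [5], and Shehtman for logics around QK5 [16].

To my knowledge, it has remained open whether such a repair exists for convergence or density with constant domains. These logics are recursively enumerable, so the usual proofs of non-axiomatizability, which interpret arithmetic, do not apply. We show that no repair exists.

### Conventions

The language has predicate letters of all arities. Equality may be present or absent. A frame is a pair $(W,\prec)$. Unless stated otherwise, a model has a single nonempty domain. We write $L(\mathcal C)$ for the set of formulas true in all models on frames in $\mathcal C$.

Let $\langle\Sigma\rangle$ be the least logic containing QK+BF and $\Sigma$ [6], with the usual axioms for rigid identity if equality is present. It is obtained from the base axioms and the substitution instances of $\Sigma$ by modus ponens, generalization and necessitation. Substitution replaces predicate letters by formulas, which may have extra free variables (*parameters*), and avoids capture. We say that $\Sigma$ *axiomatizes* $\langle\Sigma\rangle$. For intermediate logics, the base is intuitionistic logic with the constant domain axiom.

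The *width* of a formula is the number of distinct variables that occur bound in it. The *vectorization* $\varphi^{[r]}$, for $r\ge1$, replaces each variable by an $r$-tuple of variables, multiplies arities by $r$, and reads equality coordinatewise.

Call a set of formulas **small** if either

* its members have bounded width, or
* it consists of all vectorizations of finitely many formulas.

Every finite set is small.

The Geach axiom $G(h,i,j,k)$ is $\Diamond^h\Box^i p\to\Box^j\Diamond^k p$. We use the same name for its frame condition
$$o\prec^h y\ \wedge\ o\prec^j z\ \Longrightarrow\ \exists v\,(y\prec^i v\wedge z\prec^k v),$$
and for the class of frames satisfying it. The axiom is

* *Horn* if $i+k\le1$;
* *of serial type* if $\min(h,j)=0$ and $h+i=j+k$;
* *wild* otherwise.

Convergence $G(1,1,1,1)$ and density $G(0,2,1,0)$ are wild. Let $\mathrm{Dir}$ be the class of directed partial orders.

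### New results

**Theorem 1.**

(a) Let $h,i,j,k\ge1$. No modal logic between $L(G(h,i,j,k))$ and $L(\mathrm{Dir})$ has a small axiomatization.

(b) The intermediate predicate logic of directed partial orders with constant domains has no small axiomatization.

Part (a) covers the constant-domain logics of the convergent frames for K, D, T, K4, D4 and S4. The other nine logics of the modal cube already prove the convergence axiom.

**Theorem 2 (dichotomy).** Let $\Gamma$ be a set of Geach axioms.

(a) If no member of $\Gamma$ is wild, then $L(\Gamma)=\langle\Gamma\rangle$.

(b) If some member is wild, and every member is wild or of serial type, then $L(\Gamma)$ has no small axiomatization.

This classifies every single Geach axiom. Part (a) is essentially known [18], and part (b) is new.

**Theorem 3.** Let $L(\mathcal C)$ be a logic covered by Theorem 1(a) or 2(b). No internal calculus of bounded width is complete for $\mathcal C$ with constant domains. In the language with equality, the same holds for decreasing domains.

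Bounded width for calculi is defined in Section 6. It permits cut, infinitely many rules, and arbitrary side conditions on paths.

### Method

We build a model whose domain is split into infinitely many fibres. Every cycle that could witness a certain instance of the frame condition is obstructed in some fibre, because it would identify two structures that are not elementarily equivalent. An axiom instance has parameters in only finitely many fibres, and there are cycles that impose no constraint on those fibres. In the remaining fibres, a small set of axioms cannot detect the obstruction.

The construction draws on several familiar ideas: non-commuting transitions as in Ghilardi's functor semantics [8, 9], locally invisible twists [1], and games for non-finite axiomatizability [10].

## 2. Gadgets

A structure is *homogeneous* if each finite partial automorphism extends to an automorphism.

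Let $\tau$ be a finite set of binary relation symbols, and let $R$ be a unary symbol, read "red". A *gadget* is a pair $\mathfrak A,\mathfrak B$ of $(\tau\cup\{R\})$-structures on a countably infinite set $X$ such that:

* their $\tau$-reducts are isomorphic and homogeneous;
* $R$ is infinite and coinfinite in both;
* some equality-free first-order sentence $\theta$ is true in $\mathfrak A$ and false in $\mathfrak B$.

A *copy* is a structure on $X$ isomorphic to $\mathfrak A$ or to $\mathfrak B$. The first two conditions give the following.

**(E)** If $s,t$ are copies and $\pi\in\{\emptyset,\tau,\{R\}\}$, then every finite partial isomorphism between the reducts $s|\pi$ and $t|\pi$ extends to an isomorphism of these reducts.

We define the *rank* of finite partial isomorphisms. Each has rank $\ge0$. One has rank $\ge m+1$ if, for every finite subset of either structure, it has an extension of rank $\ge m$ that covers this subset.

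Having rank $\ge m$ is preserved by restriction, inversion and composition with isomorphisms, and it follows from having rank $\ge m+1$. Finite restrictions of isomorphisms have rank $\ge m$ for all $m$.

**Lemma 4.** For every $n\ge1$ there are:

(a) a gadget in which $\mathfrak A,\mathfrak B$ are homogeneous and have, up to isomorphism, the same substructures of size at most $n$;

(b) a gadget in which the empty map from $\mathfrak A$ to $\mathfrak B$ has rank $\ge n$.

*Proof.* (a) Take an equivalence relation with $2n+1$ infinite classes. Colour $n$ classes red in $\mathfrak A$, and $n+1$ in $\mathfrak B$. Let $\theta$ say that there are no $n+1$ pairwise inequivalent red points.

(b) We use alternating trees, in the style of [2]. Let $\mathfrak A_0$ be one non-red point and $\mathfrak B_0$ one red point. Let $\mathfrak A_{d+1}$ be the disjoint union of $\aleph_0$ copies of $\mathfrak B_d$. Let $\mathfrak B_{d+1}$ be the disjoint union of $\aleph_0$ copies of each of $\mathfrak A_d$ and $\mathfrak B_d$. In both, a new symbol $T_{d+1}$ denotes the equivalence relation whose classes are the summands.

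The reducts without $R$ are the same homogeneous system of nested equivalence relations. For $d\ge2$, the red set is infinite and coinfinite. Put $\theta_0=\forall x\neg R(x)$, and let $\theta_{d+1}$ say that no $T_{d+1}$-class satisfies $\theta_d$. Then $\theta_d$ is true in $\mathfrak A_d$ and false in $\mathfrak B_d$.

The following composition rule holds by induction on $m$. Pair the summands of two such unions by a bijection. If a finite map respects the pairing, and each of its pieces (including the empty ones) has rank $\ge m$, then the map has rank $\ge m$.

Suppose the empty map from $\mathfrak A_d$ to $\mathfrak B_d$ has rank $\ge m$. Then:

$(*)$ Every finite subset of $\mathfrak A_{d+1}$ is the domain of a map of rank $\ge m$ into $\mathfrak B_{d+1}$.

To see this, pair the finitely many summands that the subset meets with isomorphic summands, and pair the rest arbitrarily. In particular, the empty map at level $d+1$ has rank $\ge m$, so $(*)$ also holds at level $d+2$.

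Conversely, take a finite subset of $\mathfrak B_{d+2}$. Pair the summands of $\mathfrak B_{d+2}$ arbitrarily with those of $\mathfrak A_{d+2}$, which all have type $\mathfrak B_{d+1}$. On summands of type $\mathfrak B_{d+1}$ use an isomorphism, and on those of type $\mathfrak A_{d+1}$ use $(*)$. This covers the subset by a map of rank $\ge m$.

So the empty map at level $d+2$ has rank $\ge m+1$. Level $2n$ is the required gadget. ∎

## 3. The transfer theorem

A *template* consists of:

* an irreflexive frame $(B,\prec)$ with a distinguished point $z$;
* a label $\pi_e(b,c)\in\{\emptyset,\tau,\{R\}\}$ for each edge $b\prec c$ and each $e\in\mathbb N$;
* a declaration that the template is *plain* or *reflexive*.

Given a template and a gadget, put $D=\mathbb N\times X$. The sets $\{e\}\times X$ are the *fibres*.

**The twisted frame $\mathbb F$.** A world *over* $b\in B$ is a pair $\alpha=(b,(\alpha_e)_{e\in\mathbb N})$. Each $\alpha_e$ is a copy of $\mathfrak B$ if $b=z$, and a copy of $\mathfrak A$ otherwise. We regard $\alpha_e$ as a structure on fibre $e$. For $\alpha$ over $b$ and $\beta$ over $c$, put
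$$\alpha\prec\beta\iff b\prec c\ \text{ and }\ \alpha_e|\pi_e(b,c)=\beta_e|\pi_e(b,c)\text{ for all }e.\tag{1}$$
If the template is reflexive, also add a loop at every world. By (E), if $b\prec c$, then every world over $b$ has a successor over $c$.

**The untwisted frames $\mathbb F_F$.** Let $F\subseteq\mathbb N$ be finite. A world over $b$ is a triple $u=(b,(u_e)_{e\in\mathbb N},\ell)$ such that:

* $u_e$ is a copy of $\mathfrak B$ if $b=z$ and $e\in F$, and a copy of $\mathfrak A$ otherwise;
* $u_e$ is $\mathfrak A$ itself for all but finitely many $e$;
* $\ell\in\mathbb N$ is a dummy index.

Edges are defined by (1), ignoring $\ell$. Again, loops are added if the template is reflexive.

Put $D_F=F\times X$. Let $\mathfrak S_F$ be the group of permutations of $D$ that preserve every fibre and fix $D_F$ pointwise. It acts on $\mathbb F$ by automorphisms, by transporting the structures. Its elements that are trivial on almost all fibres also act on $\mathbb F_F$.

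A model on $\mathbb F$ with domain $D$ is *$F$-invariant* if, for every $g\in\mathfrak S_F$, an atom $P(\bar a)$ holds at $\alpha$ exactly when $P(g\bar a)$ holds at $g\alpha$. The same is then true of all formulas. *Invariant* means $\emptyset$-invariant.

**Theorem 5 (transfer).** Fix a template. Let $\mathcal U$ be a class of frames, defined by a $\forall\exists$ sentence, that contains $\mathbb F_F$ for every gadget and every finite $F$. For every small $\Sigma\subseteq L(\mathcal U)$ there is a gadget such that $\langle\Sigma\rangle$ is true in every invariant model on $\mathbb F$.

The rules preserve truth in a model, so it suffices to consider substitution instances of members of $\Sigma$. Fix an instance and an assignment. Choose a finite nonempty $F$ such that $D_F$ contains the values of all free variables and parameters. The substituted formulas then define an $F$-invariant valuation. It is therefore enough to find a gadget with the following property.

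**(†)** For every finite nonempty $F$, every member of $\Sigma$ is true at every world of every $F$-invariant model on $\mathbb F$, under all assignments into $D_F$.

### 3.1 Matches

Let $u\in\mathbb F_F$ and $\alpha\in\mathbb F$ lie over the same point, with $u_e=\alpha_e$ for all $e\in F$. A *match* $f:u\rightsquigarrow\alpha$ is a finite, fibre-preserving partial injection of $D$ such that:

* each component $f_e$ is a partial isomorphism from $u_e$ to $\alpha_e$;
* $f$ is the identity on $\operatorname{dom}f\cap D_F$.

Its *size* is $|\operatorname{dom}f\setminus D_F|$. It has *rank $\ge m$* if every $f_e$ with $e\notin F$ does.

Every world of either frame is matched with some world of the other by the empty map. Points of $D_F$ can always be added to a match.

**Lemma 6.** Let $b\prec c$. Let $f:u\rightsquigarrow\alpha$ be a match over $b$, and $f':v\rightsquigarrow\beta$ a match over $c$.

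(i) If $u\prec v$ and $\operatorname{dom}f=\operatorname{dom}f'$, there is $g\in\mathfrak S_F$ with $\alpha\prec g\beta$ and $f=g\circ f'$. Thus $f$ is also a match $v\rightsquigarrow g\beta$.

(ii) If $\alpha\prec\beta$ and $\operatorname{ran}f=\operatorname{ran}f'$, there is $v'\succ u$ over $c$ such that $f$ is also a match $v'\rightsquigarrow\beta$. This match has rank $\ge m$ if $f'$ does.

*Proof.* In the fibres $e\in F$, matched worlds carry identical structures, so the required agreement in (1) is automatic. Let $e\notin F$ and $\pi=\pi_e(b,c)$.

(i) Since $u_e|\pi=v_e|\pi$, the map $f_e\circ(f'_e)^{-1}$ is a partial isomorphism from $\beta_e|\pi$ to $\alpha_e|\pi$. By (E), extend it to an isomorphism $g_e$. These maps form $g$.

(ii) In the same way, extend $f_e^{-1}\circ f'_e$ to an isomorphism $g_e$ from $v_e|\pi$ to $u_e|\pi$. For almost all $e$, the map $f_e$ is empty and $u_e=v_e=\mathfrak A$; there we take $g_e=\mathrm{id}$. Put $v'=gv$. Then $u\prec v'$ and $f=f'\circ g^{-1}$. ∎

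### 3.2 Proof of (†) for bounded width

Suppose all members of $\Sigma$ have width at most $n$, where $n\ge1$. Use the gadget of Lemma 4(a).

A partial isomorphism of size less than $n$ between two copies extends to any prescribed point on either side. Indeed, the enlarged substructure embeds in the other copy, and homogeneity lets us correct the embedding by an automorphism. It follows that every finite set with at most $n$ points outside $D_F$ is the domain of a match from any given $u$. It is also the range of a match to any given $\alpha$.

Let $M$ be an $F$-invariant model on $\mathbb F$. Define a model $M^*$ on $\mathbb F_F$, with domain $D$, as follows. The atom $P(\bar a)$ holds at $u$ if $M,\alpha\models P(f\bar a)$ for some match $f:u\rightsquigarrow\alpha$ of size at most $n$ defined on $\bar a$.

Any two such matches $f:u\rightsquigarrow\alpha$ and $f':u\rightsquigarrow\alpha'$ give the same answer. For $e\notin F$, the structures $\alpha_e$ and $\alpha'_e$ are isomorphic and homogeneous. So some $g\in\mathfrak S_F$ sends $\alpha$ to $\alpha'$ and $f\bar a$ to $f'\bar a$.

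Let $\varphi\in\Sigma$. We claim that, for every subformula $\psi$,
$$M^*,u\models\psi[\sigma]\iff M,\alpha\models\psi[f\circ\sigma].\tag{2}$$
Here $f:u\rightsquigarrow\alpha$ is any match of size at most $n$. The assignment $\sigma$ sends the free variables of $\psi$ into $\operatorname{dom}f$, and sends those that are never bound in $\varphi$ into $D_F$.

We use induction on $\psi$. Atoms were just treated, equality is preserved because $f$ is injective, and the Boolean cases are immediate.

For $\forall x\,\chi$, restrict $f$ to the values of $\sigma$. Since $x$ is not free, the restriction has size less than $n$. It can be extended to any point on either side, and the induction hypothesis applies.

For $\Box\chi$, let $u\prec v$ be an edge given by (1). Choose a match from $v$ with domain $\operatorname{dom}f$. By Lemma 6(i), $f$ matches $v$ with a successor of $\alpha$. Symmetrically, by Lemma 6(ii), each successor of $\alpha$ given by (1) is matched by $f$ with a successor of $u$. In the reflexive case, the loops at $u$ and $\alpha$ correspond to each other. This proves (2).

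Since $\mathbb F_F\in\mathcal U$, the formula $\varphi$ is true throughout $M^*$. Every $\alpha$ is the target of a match that is the identity on any prescribed finite subset of $D_F$. So (2) gives (†).

### 3.3 Proof of (†) for vectorizations

Let $\forall\bar u\,\exists\bar v\,\delta$ define $\mathcal U$, with $\delta$ quantifier-free. An *$N$-refutation* of a formula $\varphi$ consists of:

* nonempty sets $W_0\subseteq\dots\subseteq W_N$ and $E_0\subseteq\dots\subseteq E_N$;
* a relation $\prec$ on $W_N$;
* a truth value for each subformula of $\varphi$, at each $u\in W_N$, under each assignment of its free variables in $E_N$.

We require the following.

1. The values of atoms come from a valuation, with equality read as identity. The Boolean truth tables are respected.
2. If $\forall x\psi$ is true, so are all its instances in $E_N$. If $\Box\psi$ is true, then $\psi$ is true at all successors in $W_N$.
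3. Let $m<N$. At worlds of $W_m$ and under assignments in $E_m$, each false $\forall x\psi$ has a counterexample in $E_{m+1}$, and each false $\Box\psi$ has a refuting successor in $W_{m+1}$. Also, each tuple $\bar u$ in $W_m$ has witnesses $\bar v$ for $\delta$ in $W_{m+1}$.
4. The formula $\varphi$ is false at some world of $W_0$ under some assignment in $E_0$.

These conditions are first-order, using a predicate for each level and each subformula. If $N$-refutations exist for all $N$, compactness gives such a structure with levels $W_m,E_m$ for all $m\in\mathbb N$. The unions of the levels form a model on a frame in $\mathcal U$. By induction on subformulas, the assigned values are its actual truth values, so it refutes $\varphi$.

Now let $\Sigma$ consist of the vectorizations of a finite set $\Sigma_0\subseteq L(\mathcal U)$. A refutation can be truncated to a shorter one. So there is one $N$ such that no member of $\Sigma_0$ has an $N$-refutation.

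Use the gadget of Lemma 4(b) with $n=2N+1$. Then every finite subset of $D$ is the domain of a match of rank $\ge2N$ from any given $u$. It is also the range of such a match to any given $\alpha$.

Suppose (†) fails for $\varphi^{[r]}$, where $\varphi\in\Sigma_0$, at a world $\alpha$ of an $F$-invariant model $M$. We construct an $N$-refutation of $\varphi$.

At stage $m$ we will have finite sets $W_m\subseteq\mathbb F_F$ and $U_m\subseteq D$. Each $u\in W_m$ has a fixed partner $\alpha_u$ and a match $f_u:u\rightsquigarrow\alpha_u$ with domain $U_m$ and rank $\ge2(N-m)$. Later stages only extend these matches.

Put $E_m=U_m^r$, and let $\prec$ be inherited from $\mathbb F_F$. The value of $\psi$ at $u$ under $\sigma$ is defined to be the truth value of $\psi^{[r]}$ at $\alpha_u$ in $M$ under $f_u\circ\sigma$.

To start, let $U_0\subseteq D_F$ be a finite nonempty set containing the values of the refuting assignment. Let $W_0$ consist of one world matched with $\alpha$ by the identity on $U_0$. To pass from stage $m<N$ to stage $m+1$, take four steps.

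* For each false $\Box\psi$ at $u\in W_m$, under an assignment in $E_m$, choose a refuting successor $\beta$ of $\alpha_u$. If the edge is a loop, $u$ itself is the required witness. Otherwise, choose a match to $\beta$ of rank $\ge2N$ with range $\operatorname{ran}f_u$. Lemma 6(ii) gives $v\succ u$ such that $f_u:v\rightsquigarrow\beta$ has rank $\ge2N$. Choose the dummy index so that $v$ is new, and add $v$ with this partner and match.
* Add witnesses for $\delta$ for all tuples in $W_m$. They exist because $\mathbb F_F\in\mathcal U$. Give each new witness any partner and match of rank $\ge2N$ with domain $U_m$. This completes $W_{m+1}$.
* For each $u\in W_m$, choose a counterexample at $\alpha_u$ for each false universal subformula under each assignment in $E_m$. Extend $f_u$ so that its range contains the finitely many coordinates of these counterexamples.
* Let $U_{m+1}$ be the union of the domains of all the matches. Extend each match to have domain $U_{m+1}$.

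Each of the last two steps costs at most one unit of rank, so the construction reaches stage $N$.

Conditions 1, 3 and 4, and the quantifier part of condition 2, hold by construction. For the modal part of condition 2, suppose $\Box\psi$ is true at $u$ under $\sigma$, and $u\prec v$ in $W_N$. A loop at $u$ corresponds to the loop at $\alpha_u$. For any other edge, Lemma 6(i) gives $g\in\mathfrak S_F$ with $\alpha_u\prec g\alpha_v$ and $f_u=g\circ f_v$. So $\psi^{[r]}$ holds at $g\alpha_v$ under $g\circ f_v\circ\sigma$. By invariance, it holds at $\alpha_v$ under $f_v\circ\sigma$, as required.

We have built an $N$-refutation of $\varphi$, a contradiction. This proves Theorem 5. ∎

### 3.4 Standard models

Call a model on $\mathbb F$ with domain $D$ *standard* if:

* the binary letter $S$ means "in the same fibre";
* $\tau\cup\{R\}$ is interpreted at $\alpha$ by the disjoint union of the structures $\alpha_e$;
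* every other predicate letter depends only on the point of $B$ under the world and on the fibres of its arguments.

Standard models are invariant. Let $\theta^x$ be $\theta$ relativized to $\{x':S(x,x')\}$. Then $\forall x\,\neg\theta^x$ holds over $z$, and $\forall x\,\theta^x$ holds at all other worlds.

An *edge law* is a statement of the form "for all $u\prec v$ and all $\bar a$, $\Phi$", where $\Phi$ is a Boolean combination of atomic facts about $\bar a$ at $u$ and at $v$. For example, "$S$ is the same at both ends of every edge" is an edge law of every standard model.

**Lemma 7.** Let $G$ be a Geach condition. Suppose $L(G)$ is true in a model $M$, and let $\alpha$ be a world of $M$. Then there is a model $K$ on a $G$-frame with a world $w$ that satisfies the same sentences as $\alpha$. Moreover, $K$ satisfies every sentence and every edge law that holds throughout $M$.

*Proof.* Each sentence true at $\alpha$ is satisfiable on a $G$-frame, since otherwise its negation would belong to $L(G)$. Compactness, applied to the standard translation into two-sorted first-order logic, gives $K$ and $w$. Replace $K$ by the submodel generated by $w$. Its frame still satisfies $G$.

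If a sentence $\chi$ holds throughout $M$, then every $\Box^d\chi$ holds at $w$, so $\chi$ holds throughout $K$. Finally, by conjunctive normal form, an edge law says that certain sentences $\forall\bar x(\varphi\vee\Box\psi)$ hold everywhere. ∎

## 4. Convergence: proof of Theorem 1

Use the reflexive template on the strict partial order
$$o\ \prec\ y,z\ \prec\ c_0\prec c_1\prec c_2\prec\cdots,$$
where $y$ and $z$ are incomparable. The labels are
$$\pi_e(o,y)=\pi_e(o,z)=\tau,\qquad \pi_e(b,c_t)=\begin{cases}\{R\}&\text{if }b\ne o\text{ and }e\ge t,\\ \emptyset&\text{otherwise.}\end{cases}$$

If $b\prec c\prec c_t$ and $\pi_e(b,c_t)=\{R\}$, then $\pi_e(b,c)=\pi_e(c,c_t)=\{R\}$. Hence $\mathbb F$ and all $\mathbb F_F$ are transitive, and so they are partial orders.

Each $\mathbb F_F$ is directed. Given $u,v$, choose $t$ such that $c_t$ lies strictly above their base points and $u_e=v_e=\mathfrak A$ for all $e\ge t$. A world over $c_t$ with $\mathfrak A$ in every fibre is then an upper bound. So Theorem 5 applies with $\mathcal U=\mathrm{Dir}$.

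### Part (a)

Let $G=G(h,i,j,k)$. By Theorem 5, it suffices to give, for every gadget, a standard model $M$ in which some member of $L(G)$ fails.

Let the letter $Y$ hold over $y$ and all $c_t$, and let $Z$ hold over $z$ and all $c_t$. Over $c_t$, let the unary letter $A$ hold on the fibres $e\ge t$. Over $o,y,z$, let it hold on all of $D$. Then $\exists xA(x)$ holds everywhere, and $M$ obeys these edge laws:

1. $S$ is unchanged along edges, and $Y$ and $Z$ persist along edges.
2. If the target of an edge does not satisfy $Y\wedge Z$, then $\tau$ is unchanged along it.
3. Suppose the source satisfies $Y\vee Z$ and $A(a)$ holds at the target. Then $A(a)$ holds at the source, and $R$ is unchanged on the $S$-class of $a$.

Since $h,j\ge1$ and $M$ is reflexive, any world $\alpha$ over $o$ satisfies
$$\Diamond^h(Y\wedge\neg Z\wedge\forall x\,\theta^x)\ \wedge\ \Diamond^j(Z\wedge\neg Y\wedge\forall x\,\neg\theta^x).$$

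Suppose $L(G)$ is true in $M$, and take $K,w$ from Lemma 7. Choose paths $w\prec^h y'$ and $w\prec^j z'$ witnessing the two conjuncts. By law 1, no world on these paths satisfies $Y\wedge Z$. By law 2, $\tau$ is the same at $y'$ and $z'$.

The frame condition gives $v$ with $y'\prec^i v$ and $z'\prec^k v$. Choose $a$ such that $A(a)$ holds at $v$. Applying law 3 backwards along both paths shows that $R$ is the same at $y'$ and $z'$ on the $S$-class of $a$.

This class therefore carries the same structure at $y'$ and at $z'$. But it satisfies $\theta$ at $y'$ and $\neg\theta$ at $z'$, a contradiction. ∎

### Part (b)

Fix a gadget. Introduce letters $\bar T$ (for $T\in\tau$) and $\bar R$, a unary letter $\Delta$, and a propositional letter $Q$.

Form $\theta^+(x)$ as follows. Put $\theta$ in negation normal form, and replace negated atoms by barred atoms. Then relativize the quantifiers as $\exists x'(S(x,x')\wedge\cdots)$ and $\forall x'(\neg S(x,x')\vee\cdots)$. Form $\theta^-(x)$ from $\neg\theta$ in the same way.

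Let $H$ be the conjunction of $\neg\forall x\Delta(x)$ with the universal closures of the following formulas, for all $T\in\tau$:
$$S(x,x),\qquad S(x,x')\vee\neg S(x,x'),\qquad S(x,x')\wedge R(x')\wedge\bar R(x')\to\Delta(x),$$
$$T(x,x')\vee\bar T(x,x'),\qquad T(x,x')\wedge\bar T(x,x')\to Q.$$
Put
$$\chi\ =\ H\to\big((\forall x\,\theta^+(x)\to Q)\vee(\forall x\,\theta^-(x)\to Q)\big).$$

*The formula $\chi$ is valid on directed orders with constant domains.* In constant-domain intuitionistic models, $\wedge,\vee,\exists,\forall$ are all evaluated locally. Suppose $w$ forces $H$, and worlds $u^\pm\ge w$ force $\forall x\,\theta^\pm(x)$ but not $Q$.

The relation $S$ is constant above $w$. At $u^\pm$, the relations $T$ and $\bar T$ are disjoint, while at $w$ they already cover all pairs. So they are complementary and the same at $w$, $u^+$ and $u^-$.

Take $v\ge u^+,u^-$ and an element $a$ such that $v$ does not force $\Delta(a)$. On the set $\{a':S(a,a')\}$, the extensions of $R$ and $\bar R$ at $v$ are disjoint. Consider the classical structure on this set with $\tau$ taken from $w$ and $R$ taken from $v$. The formulas $\theta^\pm$ are positive in $R$ and $\bar R$, so this structure satisfies both $\theta$ and $\neg\theta$. This is impossible.

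*The formula $\chi$ fails in an invariant intuitionistic model on $\mathbb F$.* Let $S$ mean "in the same fibre", and interpret the other letters by the table below. "Actual" means that the unbarred letter is read from the structures $\alpha_e$ and the barred letter is its complement. Letters not listed are empty.

| Base point | $T,\bar T$ | $R,\bar R$ | $\Delta$ | $Q$ |
|---|---|---|---|---|
| $o$ | actual | both empty | empty | false |
| $y,z$ | actual | actual | empty | false |
| $c_t$ | both $D^2$ | both full on fibres $e<t$, actual elsewhere | fibres $e<t$ | true |

The valuation is invariant, and the labels make it persistent. A world over $o$ forces $H$. Its successors over $y$ and $z$ refute the two disjuncts. So $\chi$ fails.

Now let $\Sigma$ be a small set of formulas that are intuitionistically valid on $\mathrm{Dir}$ with constant domains. The Gödel translation prefixes every subformula with $\Box$ and maps these formulas into $L(\mathrm{Dir})$. It preserves width. Up to equivalence on partial orders, it commutes with substitution and vectorization.

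By Theorem 5, for a suitable gadget, all substitution instances of $\Sigma$ are therefore forced in the model just described. Hence $\Sigma$ does not derive the valid formula $\chi$ for that gadget. ∎

## 5. The dichotomy: proof of Theorem 2

### Part (a)

Use the constant-domain canonical model of $\langle\Gamma\rangle$ [11]. Its frame is a subframe of the frame of all maximal consistent sets. That larger frame satisfies $\Gamma$ by the usual Lemmon–Scott argument [12]. Horn Geach conditions are universal, so they pass to subframes.

For an axiom of serial type with $j=0$, substituting $\bot$ for $p$ yields $\Box^h\Diamond^i\top$. When $h=0$, substituting $\top$ yields $\Box^j\Diamond^k\top$. In each case, the truth of this variable-free formula throughout a model is equivalent to the frame condition. So the canonical frame satisfies $\Gamma$, and completeness follows. ∎

### Part (b)

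A *walk of shape $(i,k)$* is a sequence $v_0,\dots,v_{i+k}$ with $v_r\prec v_{r+1}$ for $r<i$ and $v_{r+1}\prec v_r$ for $r\ge i$. The edge between $v_r$ and $v_{r+1}$ is *step $r$*.

Choose a wild $G=G(h,i,j,k)$ in $\Gamma$ with $\lambda=i+k$ minimal. Then $\lambda\ge2$. Let $\mathcal U$ be the class of frames in which every ordered pair of worlds is joined by walks of all shapes $(i',k')$ with $i'+k'=\lambda$. This is a $\forall\exists$ condition.

Frames in $\mathcal U$ are serial, so every pair is also joined by walks of all longer shapes. Hence they satisfy $\Gamma$, and
$$L(G)\subseteq L(\Gamma)\subseteq L(\mathcal U).$$
By Theorem 5, it suffices to find a template such that, for every gadget, all $\mathbb F_F$ belong to $\mathcal U$ and some standard model refutes a member of $L(G)$.

**The template.** The template is plain. Start with the *body*: directed paths $o\prec^h y$ and $o\prec^j z$ that share only $o$. Thus $y=z$ exactly when $h=j=0$.

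To attach a *bridge* means to add a walk of length $\lambda$ between given endpoints, using $\lambda-1$ new interior points.

Obtain $B_0$ from the body by attaching, for each $t\in\mathbb N$, a *special bridge* number $t$ of shape $(i,k)$ from $y$ to $z$.

Obtain $B_{m+1}$ from $B_m$ by attaching a *free bridge* of every shape of length $\lambda$ between every ordered pair of points. There are two exceptions: shape $(i,k)$ from $y$ to $z$, and its reverse, shape $(k,i)$ from $z$ to $y$. Let $B=\bigcup_m B_m$.

Label the edges as follows.

* Body edges have label $\tau$ in every fibre.
* On special bridge $t$, in fibre $t$, step $0$ has label $\tau$ and the other steps have label $\{R\}$.
* All other labels are $\emptyset$.

This is well defined. Two steps of a special bridge could be the same edge only if $y=z$ and $i=k=1$, and then $G$ would be of serial type.

**Each $\mathbb F_F$ belongs to $\mathcal U$.** Take worlds $u,v$ and a shape of length $\lambda$. Choose a free bridge of that shape between their base points. In the exceptional cases, choose instead a special bridge $t$ with $u_t=v_t=\mathfrak A$. Over the interior points, take worlds with $\mathfrak A$ in every fibre. These form the required walk from $u$ to $v$.

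**Claim.** The only walks of shape $(i,k)$ from $y$ to $z$ in $B$ are the special bridges.

*Proof.* Take such a walk. While the two steps at its turning point use the same edge, delete them. The result is a walk from $y$ to $z$ of shape $(i-r,k-r)$, for some $r\ge0$, that never uses an edge twice in succession. Let $m$ be least such that it lies in $B_m$.

Suppose $m>0$. Then the walk visits the interior of a free bridge added at the last stage. In $B_m$, the interior points of that bridge meet no other edges, so the walk must traverse the whole bridge. Since its length is at most $\lambda$, the walk is that bridge or its reverse. The two exceptions rule this out.

So $m=0$. In $B_0$, each point other than $y,z$ meets exactly two edges. The walk is therefore a concatenation of complete traversals of special bridges and of the body.

If it traverses a special bridge, then $r=0$ and the walk is that bridge. It cannot be the reversed bridge, because this would require $y=z$ and $i=k$, making $G$ of serial type.

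Otherwise the walk is the body, traversed once from $y$ to $z$. It has $h$ backward steps followed by $j$ forward steps. This has shape $(i-r,k-r)$ only if $\min(h,j)=0$, $j=i-r$ and $h=k-r$. Again $G$ would be of serial type. ∎

**The model.** Define a standard model $M$ with the following letters:

* a propositional letter for each body point, true exactly over that point;
* $Y_r$, for $0\le r\le i$, true over the points reachable from $y$ in exactly $r$ steps;
* $Z_r$, for $0\le r\le k$, true over the points reachable from $z$ in exactly $r$ steps;
* $P_r$, for $0\le r\le\lambda$, true over the points at position $r$ of a special bridge;
* a unary letter $A$, true on fibre $t$ over the interior points of special bridge $t$, and false otherwise.

By the Claim, splicing walks shows that the following hold throughout $M$:
$$Y_i\wedge Z_k\to P_i,$$
$$Y_r\wedge\Diamond P_{r+1}\to P_r\quad(r<i),\qquad Z_{\lambda-r}\wedge\Diamond P_{r-1}\to P_r\quad(r>i).\tag{3}$$
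So do $Y_r\to\Box Y_{r+1}$ for $r<i$, and $Z_r\to\Box Z_{r+1}$ for $r<k$. Since $\lambda\ge2$, position $1$ is interior, so $M$ also satisfies
$$P_1\to(\exists xA(x)\wedge\forall x\,\theta^x),\qquad P_\lambda\to\forall x\,\neg\theta^x.\tag{4}$$

Consider an edge of $B$ between a $P_r$-point and a $P_{r+1}$-point, oriented as step $r$. By splicing and the Claim, it is step $r$ of a special bridge. For edges of this kind, $M$ therefore obeys two edge laws:

* If $1\le r\le\lambda-2$, then $A$ is unchanged.
* If $A(a)$ holds at an end in an interior position, then on the $S$-class of $a$, the relations in $\tau$ are unchanged when $r=0$, and $R$ is unchanged when $r\ge1$.

Suppose $L(G)$ is true in $M$. Apply Lemma 7 at a world over $o$. In $K$ there are paths $w\prec^h y'$ and $w\prec^j z'$ whose worlds carry the letters of the corresponding body points. Body edges preserve $\tau$, and this is an edge law. So $\tau$ is the same at $y'$ and $z'$.

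The frame condition gives a walk $y'=v_0,\dots,v_\lambda=z'$ of shape $(i,k)$. The world $v_r$ satisfies $Y_r$ if $r\le i$, and $Z_{\lambda-r}$ if $r\ge i$. Hence $v_i$ satisfies $P_i$, and by (3) each $v_r$ satisfies $P_r$.

By (4), choose $a$ such that $A(a)$ holds at $v_1$. Then $A(a)$ holds at $v_1,\dots,v_{\lambda-1}$. On the $S$-class of $a$, the relations in $\tau$ are the same at $v_1$ and $y'$, and hence at $v_1$ and $z'$. On this class, $R$ is the same at all of $v_1,\dots,v_\lambda=z'$.

The class therefore carries the same structure at $v_1$ and at $z'$. By (4), this structure satisfies both $\theta$ and $\neg\theta$, a contradiction. ∎

## 6. Internal calculi: proof of Theorem 3

An *internal calculus* is a set of inferences $\mathcal S_1,\dots,\mathcal S_m/\mathcal S$, with $m\ge0$, between objects that have formula readings $\mathrm{fm}(\mathcal S)$. It is *complete* if every valid sentence is equivalent, in constant-domain models, to the reading of a derivable object. Completeness in the usual sense implies this.

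Write $\Box^{\le d}\varphi$ for $\bigwedge_{s\le d}\Box^s\varphi$. The calculus has *width at most $n$* over $\mathcal C$ if, for each inference, there are $d$ and $\bar x$ such that
$$\Big(\bigwedge_{l\le m}\Box^{\le d}\,\forall\bar x\ \mathrm{fm}(\mathcal S_l)\Big)\to\mathrm{fm}(\mathcal S)\tag{5}$$
is equivalent, in constant-domain models, to a substitution instance of a member of $L(\mathcal C)$ of width at most $n$. Thus each inference must be sound for a reason that uses at most $n$ bound variables. There is no bound on nesting depth, free variables, or the formulas in the context.

The calculi of [13] have width at most $1$. To see this, replace side formulas by propositional letters, treating their free variables as parameters. Signatures assert existence, so they are equivalent to $\top$ in constant-domain models. Each quantifier rule then needs one bound variable, and the other rules need none. Cut has width $0$. So does any modal or structural rule whose propositional schema is *locally sound*, meaning that (5) is valid for it, whatever its side conditions on paths.

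*Proof of Theorem 3.* Let $\Sigma_n$ be the set of members of $L(\mathcal C)$ of width at most $n$. By induction on derivations, a calculus of width at most $n$ derives only objects whose readings belong to $\langle\Sigma_n\rangle$. Completeness for constant domains would give $\langle\Sigma_n\rangle=L(\mathcal C)$, contrary to Theorem 1 or 2.

For decreasing domains, put $\mathcal E x=\exists x'(x'=x)$. Let $\chi\in L(\mathcal C)$ be a sentence of modal depth $d$, and consider
$$\big(\exists x\,\mathcal Ex\wedge\Box^{\le d}\forall x\,\Box\mathcal Ex\big)\to\chi.$$
With decreasing domains, the antecedent forces all worlds within $d$ steps to have the same nonempty domain. So this sentence is valid on $\mathcal C$ with decreasing domains. In constant-domain models it is equivalent to $\chi$. Completeness for decreasing domains would therefore also give $\langle\Sigma_n\rangle=L(\mathcal C)$. ∎

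Every Geach condition has a finite cut-free labelled calculus [15]. Theorem 3 thus strictly separates labelled calculi from internal calculi of bounded width.

**Scope.** Theorem 3 does not cover rules that are merely admissible, such as rules with fresh predicate letters. Theorem 2 does not classify arbitrary mixtures of Horn and wild axioms. Both outcomes occur for such mixtures: reflexivity makes density redundant, whereas Theorem 1 shows that reflexivity and transitivity do not remove the obstruction for convergence.

## References

1. J.-Y. Cai, M. Fürer, N. Immerman. An optimal lower bound on the number of variables for graph identification. *Combinatorica* 12, 1992.
2. A. Chandra, D. Harel. Structure and complexity of relational queries. *J. Comput. System Sci.* 25, 1982.
3. G. Corsi, S. Ghilardi. Directed frames. *Arch. Math. Logic* 29, 1989.
4. M. J. Cresswell. Incompleteness and the Barcan formula. *J. Philos. Logic* 24, 1995.
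5. M. J. Cresswell. How to complete some modal predicate logics. *Advances in Modal Logic* 2, 2001.
6. D. Gabbay, V. Shehtman, D. Skvortsov. *Quantification in Nonclassical Logic*, vol. 1. Elsevier, 2009.
7. O. Gasquet. A new incompleteness result in Kripke semantics. *Fund. Inform.* 24, 407–415, 1995.
8. S. Ghilardi. Presheaf semantics and independence results for some non-classical first-order logics. *Arch. Math. Logic* 29, 1989.
9. S. Ghilardi. Incompleteness results in Kripke semantics. *J. Symbolic Logic* 56, 517–538, 1991.
10. R. Hirsch, I. Hodkinson. *Relation Algebras by Games*. North-Holland, 2002.
11. G. E. Hughes, M. J. Cresswell. *A New Introduction to Modal Logic*. Routledge, 1996.
12. E. J. Lemmon, with D. Scott. *An Introduction to Modal Logic*. Blackwell, 1977.
13. T. S. Lyon, E. Orlandelli. Nested sequents for quantified modal logics. *TABLEAUX*, 2023.
14. T. S. Lyon, E. Orlandelli. Nested sequents for Horn-characterizable quantified modal logics with equality via reachability rules. arXiv:2604.18403, 2026.
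15. S. Negri, J. von Plato. *Proof Analysis*. Cambridge University Press, 2011.
16. V. Shehtman. On Kripke completeness of modal predicate logics around quantified K5. *Ann. Pure Appl. Logic*, article 103202, 2023.
17. V. Shehtman, D. Skvortsov. Semantics of non-classical first order predicate logics. In P. Petkov (ed.), *Mathematical Logic*, 105–116. Plenum, 1990.
18. Y. Tanaka, H. Ono. Rasiowa–Sikorski lemma and Kripke completeness of predicate and infinitary modal logics. *Advances in Modal Logic* 2, 2001.
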